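# SUPERDIFFUSIVE FLUCTUATIONS OF A TRANSIENT DIFFUSION IN A MULTIDIMENSIONAL BROWNIAN POTENTIAL

Claude

*Autonomous unpublished manuscript*

Let $X$ be the diffusion in $\mathbb R^d$, $d\ge2$, in the random potential $V(x)=W(x)-\lambda x_1$, where $W$ is Lévy's Brownian motion. For every $\lambda>0$, we prove that $X$ escapes in the direction of the drift and that its transverse displacement on reaching level $n$ is of order $\sqrt{n\log n}$. After normalization, this displacement converges to a Brownian motion of variance exactly $1/\lambda^2$. For $\lambda>1/2$, we also obtain a deterministic positive speed and an invariance principle at scale $\sqrt{t\log t}$. The correlations of the random force are not integrable, and the disorder is not assumed to be small.

**1. Introduction.** Let $(W(x),x\in\mathbb R^d)$ be the centered Gaussian field with $W(0)=0$ and $\mathbf E(W(x)-W(y))^2=|x-y|$. Given $\lambda>0$, set $V(x)=W(x)-\lambda x_1$. We study the formal equation

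$$dX_t=d\beta_t-\tfrac12\nabla V(X_t)\,dt,\qquad X_0=0,$$

with $\beta$ an independent Brownian motion. Precisely, given $V$, the process $X$ is the diffusion with generator $\frac12e^{V}\nabla\cdot(e^{-V}\nabla)$. We write $\mathbf P$ for the joint (annealed) law of the potential and the path.

For $d=1$, this is Brox's diffusion [3] with a drift, the continuous counterpart of the walk of Kesten, Kozlov and Spitzer [13]. With $\kappa=2\lambda$, Kawazu and Tanaka [12] found three regimes:

- for $\kappa<1$, $X_t$ is of order $t^\kappa$;
- for $\kappa=1$, it is of order $t/\log t$;
- for $\kappa>1$, the speed is positive.

Hu, Shi and Yor [10] described the fluctuations, and Singh [19] extended the limit laws to spectrally negative Lévy potentials. These works rest on the scale function, which has no analogue for $d\geq2$.

In higher dimensions, the model has mainly been studied without drift. It is then recurrent and logarithmically slow; see Durrett [5], Tanaka [22], Mathieu [16] and [15]. Horner [9] gave a mean-field treatment of the driven particle. Limit theorems for driven motion in $d\ge2$ usually come from regeneration times, exact as in Sznitman and Zerner [21], Shen [18] and Fribergh and Hammond [6], or approximate as in Comets and Zeitouni [4]. They require independence or fast mixing, whereas the covariance of $\nabla W$ decays like $1/|x|$. We show that this slow decay changes the order of the fluctuations, and we identify their limit.

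Write $x=(x_1,x^\perp)$ and, for integers $n\ge0$,

$$H(n)=\inf\{t\ge0:X_t\cdot e_1=n\},\qquad Y_n=X_{H(n)}.$$

THEOREM 1.1. *Let $d\ge2$ and $\lambda>0$. Almost surely, $X_t\cdot e_1\to\infty$ and $X_t/|X_t|\to e_1$. Moreover, the following hold under $\mathbf P$.*

(a) *With $\mathcal B$ a standard Brownian motion in $\mathbb R^{d-1}$, and for the topology of locally uniform convergence,*

$$\Big(\frac{Y^\perp_{\lfloor Ns\rfloor}}{\sqrt{N\log N}}\Big)_{s\ge0}\xrightarrow[N\to\infty]{\rm law}\ \frac1\lambda\,\mathcal B.$$

(b) *On the probability space of Section 2, there is a stationary centered Gaussian sequence $(G_j)$ in $\mathbb R^{d-1}$, with $\operatorname{Cov}(G_0,G_j)=\mathrm{Id}/(2j)$ for $j\ge3$, such that for every $p<\infty$,*

$$\Big\|\max_{n\le N}\Big|Y_n^\perp+\frac1\lambda\sum_{0\le j<n}G_j\Big|\Big\|_p\le C_p\sqrt N.$$

*In particular, $\mathbf E|Y_N^\perp|^2=(d-1)\lambda^{-2}N\log N+O(N\sqrt{\log N})$.*

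The theorem holds however deep the traps are, and they do not affect the constant. In the range of drifts that is ballistic in dimension one, we can pass from levels to time.

THEOREM 1.2. *Let $d\ge2$ and $\lambda>1/2$. There is a deterministic $v\in(0,\infty)$ such that $X_t/t\to ve_1$ almost surely, and*

$$\Big(\frac{X^\perp_{Ts}}{\sqrt{T\log T}}\Big)_{s\ge0}\xrightarrow[T\to\infty]{\rm law}\ \frac{\sqrt v}\lambda\,\mathcal B.$$

We do not claim that $1/2$ is the optimal threshold, and we do not treat longitudinal fluctuations. The nearest results we know concern other critically correlated media, without a driving force. Armstrong, Bou-Rabee and Kuusi proved a superdiffusive central limit theorem for an incompressible drift [1], and a scaling limit in a weak log-correlated potential [2].

The constant has a heuristic explanation. By isotropy, an extra constant force $-\Gamma$ turns the path by the angle $-\Gamma^\perp/\lambda$, to first order. Summing the large-scale part of $\nabla^\perp W$ along a straight line then gives the variance $\lambda^{-2}n\log n$. Straight-line approximations are classical for weak mixing fields [14]. At fixed disorder, however, it is not even clear that the path is straight. Our proof has three main ingredients:

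- a perturbation bound for hitting distributions that does not depend on the depth of the traps;
- a coupling that aligns two environments along linearly extrapolated positions, so that its cost is a square function of the path;
- an inequality that improves any sufficiently strong bound on the slope to the sharp one.

The use of square-summable costs is inspired by the uniqueness theorem for $g$-measures of Johansson and Öberg [11].

Section 2 decomposes the potential, and Section 3 gives the estimates on hitting distributions. Section 4 controls the potential along the path. The coupling is built in Section 5 and used in Section 6 to show that the path is almost straight. Section 7 computes the response to the large-scale force. The two theorems are proved in Sections 8 and 9.

**2. Decomposition of the potential.**

2.1. *Conventions.* A *scale* is a power of $2$. An event holds *with overwhelming probability in $N$*, abbreviated w.o.p., if its complement has probability $O(N^{-q})$ for every $q$, uniformly in the levels and points involved. We freely intersect polynomially many such events. We also use that the conditional probability of the complement, given any $\sigma$-field, is w.o.p. at most $N^{-q}$. Potentials are considered up to additive constants, and $\nabla^\perp$ is the gradient in $x^\perp$.

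Let $P_x^U$ be the law of the diffusion in a locally Hölder potential $U$, started at $x$. We use two standard facts.

- On a ball where $U$ has bounded oscillation, the generator is uniformly elliptic. Harnack's inequality, the local $L^2$–$L^\infty$ bounds for elliptic and parabolic subsolutions, and the local Gaussian heat kernel bounds hold there with scale-invariant constants [20].
- For smooth compactly supported $g$, the Girsanov density of $P_x^{U+g}$ with respect to $P^U_x$ is $e^{M-\langle M\rangle/2}$, where $M$ is a continuous martingale with $\langle M\rangle_t=\frac14\int_0^t|\nabla g(X_s)|^2ds$ ([7], Section 6.3).

Since $\int_{B(0,r)}e^{-V}$ grows at most exponentially, $X$ does not explode ([7], Section 5.7).

2.2. *White noise.* Let $\xi$ be a white noise on $\mathbb R^d\times(0,\infty)$. Fix a nonzero smooth radial function $\psi$ supported in the unit ball, and put $\psi_x(z,r)=r^{-d/2}\psi((x-z)/r)$. By scaling and isotropy, after normalizing $\psi$, we may take

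$$W(x)=\xi(\psi_x-\psi_0).$$

Set $W_0(x)=\xi(\psi_x\mathbf 1_{r\le1})$ and $W_k(x)=\xi(\psi_x\mathbf 1_{2^{k-1}<r\le2^k})$ for $k\ge1$. The fields $W^{\le L}$ and $W^{>L}$ are generated by the noise with $r\le L$ and $r>L$. They are independent and isotropic. The first has range $2L$ and the second is smooth.

We call $z_1-r$ the *date* of $(z,r)$. The potential on $\{x_1\le n\}$ depends only on dates smaller than $n$. Let $W_{[a,a')}$ be the field generated by the dates in $[a,a')$. If $s=x_1-a'>0$, only radii $r\ge s/2$ contribute at $x$. Hence, for $j\ge1$,

$$\mathbf E|\nabla^jW_{[a,a')}(x)|^2\le C_j\min(a'-a,s)\,s^{-2j}.\tag{2.1}$$

This remains true if $r$ is further restricted. By Sobolev's inequality and Gaussian concentration, the supremum of $|\nabla^jW_{[a,a')}|$ on $B(x,s/2)$, divided by the square root of the right-hand side, has uniformly Gaussian tails.

2.3. *Regular points.* Let $N_0(y)$ be the $C^{1/3}$ norm of $W_0$ on $B(y,1)$, and let $N_k=2^{-k/2}|W_k|+2^{k/2}|\nabla W_k|$ for $k\ge1$. For a scale $L\ge2$, call $x$ *$L$-rough* if $N_k(y)>K_*\log L$ for some $2^k\le L$ and $y\in B(x,L)$. Call $x$ *rough* if this holds for some $L$.

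A closed unit lattice cube is *$L$-bad* if it contains an $L'$-rough point for some $L'\le L$. Let $\mathcal E_S(x)$ be the event that no point of $B(x,2S)$ is $S$-rough, and that every chain of touching $S$-bad cubes in $B(x,2S)$ has diameter at most $S^{1/4}$. For large $S$, it depends only on dates in $[x_1-6S,x_1+6S]$.

LEMMA 2.1. *If $K_*$ is large enough, then w.o.p. in $S$, the event $\mathcal E_S(x)$ holds for all $x$ in a given ball of radius $S^3$.*

PROOF. We use the renormalization of Gouéré [8]. A ball of radius $L$ contains an $L$-rough point with probability at most $CL^de^{-cK_*^2\log^2L}$. Put $A=10d$. Let $p_L$ be the supremum over $x$ of the probability that a chain of $L$-bad cubes joins $B(x,AL)$ to $B(x,2AL)^c$. This event depends on the noise with $|z-x|\le3AL$.

A crossing at scale $32L$ meets the spheres of radii $40AL$ and $56AL$. Unless some nearby point is $L'$-rough with $L<L'\le32L$, it produces a crossing at scale $L$ near each sphere. Covering the spheres by boundedly many balls and using independence, we get

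$$p_{32L}\le Cp_L^2+CL^de^{-cK_*^2\log^2L}.$$

For large $K_*$, both $p_2$ and the last term are small. Thus $p_L\to0$ along $L\in2\cdot32^{\mathbb N}$, and the recursion then gives $p_L=O(L^{-q})$ for all $q$. Take $L$ comparable to a small multiple of $S^{1/4}$. Exclude $L'$-rough points for $L<L'\le S$, and apply a union bound. □

Fix such a $K_*$ and a large scale $S_0$. Let $\varrho(x)$ be the least scale $S\ge S_0$ such that $\mathcal E_L(x)$ holds for all scales $L\ge S$. Almost surely, it is finite for every $x$.

If $\varrho(x)\le S$, then $N_k(y)\le C\log(S+2^k+|y-x|)$ for all $k$ and $y$. Summing over $k$ gives

$$\begin{aligned}&|W(y)-W(x)|\le C(S+|y-x|)^{2/3}&&\text{for all }y,\\&|\nabla W^{>L}(y)|\le CL^{-1/2}\log(S+L)&&\text{for }|y-x|\le S^2,\\&|V(y)-V(y')|\le C|y-y'|^{1/3}\log S&&\text{for }|y-x|\le S^2,\ |y-y'|\le1.\end{aligned}\tag{2.2}$$

If $x$ is not rough, the first bound holds with $S=2$. The exponential functional

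$$I(x)=\int_0^\infty e^{V(x+se_1)-V(x)}ds$$

is then at most a constant $C_1$.

**3. Hitting distributions.** Let $p^U(x,\cdot)$ be the law under $P_x^U$ of the first hitting point of $\{y_1=x_1+1\}$. Failure to hit is counted as an extra point. For two probability laws, identified with their densities, set

$$\mathsf d(p,p')=\Big(\int|p^{1/4}-p'^{1/4}|^4\Big)^{1/4}.$$

This is a metric, and $\mathsf d^4\le\int|p-p'|$. It decreases under measurable maps, because $t\mapsto(t^{1/4}-1)^4$ is convex. The two estimates of this section are deterministic in the potential.

PROPOSITION 3.1. *Let $S\ge\varrho(x)$ be a scale, and suppose $|\nabla g|\le1/S$ on $B(x,S)$. Under $P_x^{V+g}$, the probability of leaving $B(x,S)$ before reaching $\{y_1=x_1+1\}$ is at most $e^{-\sqrt S}$.*

PROPOSITION 3.2. *Let $S\ge\varrho(x)$ be a scale. Let $g$ be locally Hölder, and smooth on $B(x,2S)$ with $|\nabla g|\le\eta$ there. Then*

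$$\mathsf d\big(p^V(x,\cdot),p^{V+g}(x,\cdot)\big)\le C\varrho(x)^{2d+1}\eta+2e^{-\sqrt S/4}.$$

PROOF OF PROPOSITION 3.1. We use an Agmon weight that is constant on the traps, in the spirit of the removal of traps in [6]. Normalize $V(x)=g(x)=0$, and put $\mu(dy)=e^{-V(y)}dy$. On each line parallel to $e_1$, apply Hardy's inequality in the variable $\int_s^\infty e^V$. For compactly supported $f$, this gives

$$\int f^2I^{-2}d\mu\le4\int|\nabla f|^2d\mu.$$

Let $u(y)$ be the probability in the statement for the starting point $y$, with the same ball and hyperplane. Extended by $0$ beyond the hyperplane, $u$ is a subsolution in $B(x,S)$. Let $\varphi$ be Lipschitz with compact support in that ball. Testing against $\varphi^2u$ and using $|g|\le1$, we obtain

$$\int\varphi^2u^2I^{-2}d\mu\le4e^2\int u^2|\nabla\varphi|^2d\mu.\tag{3.1}$$

Let $\theta$ be the distance to $B(x,1)$ when length inside $S$-bad cubes is not counted. The clusters of such cubes meeting $B(x,S)$ have diameter at most $S^{1/4}$, and distinct clusters are at distance at least $1$. Thus $\theta\ge\Theta=cS^{3/4}$ outside $B(x,S/2)$. All rough points of $B(x,S)$ lie in $S$-bad cubes, so $|\nabla\theta|\le\mathbf 1_{\{I\le C_1\}}$ almost everywhere in this ball.

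Take $\varphi=(e^{-\varepsilon\theta}-e^{-\varepsilon\Theta})_+$. Then $|\nabla\varphi|\le\varepsilon(\varphi+e^{-\varepsilon\Theta})\mathbf 1_{\{I\le C_1\}}$. For a small constant $\varepsilon$, the term containing $\varphi$ is absorbed in the left side of (3.1). By (2.2), and since $u$ vanishes beyond the hyperplane,

$$\int\varphi^2u^2I^{-2}d\mu\le Ce^{-2\varepsilon\Theta}\int_{B(x,S)}u^2d\mu\le e^{-cS^{3/4}+CS^{2/3}}.$$

On $B(x,1)$ we have $\varphi\ge1/2$ and $I^2e^V\le e^{CS^{2/3}}$. The $L^2$–$L^\infty$ bound on $B(x,1/S)$ concludes the proof, provided $S_0$ is large. □

The proof of Proposition 3.2 perturbs one small ball at a time.

LEMMA 3.1. *Let $B=B(z,r)$, and let $U$ have bounded oscillation on $16B$. Let $g$ be smooth and supported in $B$, and put $\varepsilon=r\|\nabla g\|_\infty$. Then*

$$\mathsf d\big(p^U(x,\cdot),p^{U+g}(x,\cdot)\big)^4\le C\varepsilon^4\,P_x^U\{X\text{ visits }\overline{2B}\text{ before }\{y_1=x_1+1\}\},$$

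*where $C$ depends only on $d$ and the bound on the oscillation.*

PROOF. The two diffusions agree until they hit $B$, so we may assume that $\varepsilon$ is small.

Suppose first that $8B$ is not contained in $\{y_1<x_1+1\}$. From any point of $B$ in this half-space, the hyperplane is hit within time $r^2$ with probability at least $c$. So the time spent in $B$ before hitting it, divided by $r^2$, has a uniformly exponential tail. The Girsanov density $D$ therefore satisfies $E(D^{1/4}-1)^4\le C\varepsilon^4$ from any point of $\overline B$. The Markov property gives the claim.

Suppose now that $8B$ lies in the half-space. The time spent in $B$ may be huge, so we argue analytically. Let $O$ be the intersection of the half-space with a large ball. Normalize $U(z)=0$ and put $\mu=e^{-U}dy$. Let $u$ and $u'$ be the harmonic extensions to $O$, for $U$ and $U+g$, of the same smooth positive boundary data. Then $w=u'-u\in H_0^1(O)$. Define

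$$\mathrm{cap}=\inf\Big\{\int|\nabla\varphi|^2d\mu:\varphi\in H^1_0(O),\ \varphi=1\text{ on }2B\Big\}\le Cr^{d-2}.$$

Testing the equation for $u$ against $\varphi^2/u$ gives Moser's inequality $\int_{2B}|\nabla\log u|^2d\mu\le4\,\mathrm{cap}$. The equations for $u$ and $u'$ also give

$$\int|\nabla w|^2e^{-g}d\mu=\int(1-e^{-g})\nabla u\cdot\nabla w\,d\mu.$$

By the Cauchy–Schwarz and Harnack inequalities,

$$\int|\nabla w|^2d\mu\le C\varepsilon^2u(z)^2\,\mathrm{cap}.\tag{3.2}$$

By the definition of the capacity, the left side is at least $\mathrm{cap}\cdot\min_{\partial(2B)}w^2$. The capacity cancels, and $\min_{\partial(2B)}|w|\le C\varepsilon u(z)$.

The function $w$ is harmonic in the connected annulus $3B\setminus\overline B$. Poincaré's inequality, the $L^2$–$L^\infty$ bound and (3.2) show that its oscillation on $\partial(2B)$ is also at most $C\varepsilon u(z)$. Thus $|w|\le C\varepsilon u$ on $\partial(2B)$. This extends to $2B$, since by Girsanov's formula the exit laws from $2B$ differ by $O(\varepsilon)$ in total variation.

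Apply the Markov property and let $O$ increase to the half-space. We get $|p^{U+g}-p^U|\le C\varepsilon\nu$, where $\nu\le p^U$ is the part of $p^U$ carried by paths visiting $\overline{2B}$. Hence

$$\mathsf d^4\le C\varepsilon^4\int(d\nu/dp^U)^4dp^U\le C\varepsilon^4\int d\nu.\qquad\square$$

PROOF OF PROPOSITION 3.2. The claim is trivial if $\eta\varrho(x)\ge1$. Otherwise, we may decrease $S$ if necessary so that $\eta S\le1$, at an additional cost $O(\eta)$. Normalize $g(x)=0$, so that $|g|\le2$ on $B(x,2S)$.

Choose a smooth partition of unity as follows. One function vanishes on $B(x,S)$. For each scale $L\in[\varrho(x),S]$, there are $O(L^{2d})$ further functions, with gradients $O(L)$, supported in balls of radius $1/L$ inside $B(x,2L)$. For $L>\varrho(x)$, the doubles of these balls avoid $B(x,L/2)$.

Add the corresponding pieces of $g$ to $V$ one at a time, starting with the outer piece and continuing by decreasing $L$. By Proposition 3.1, the outer piece costs at most $2e^{-\sqrt S/4}$. By (2.2), Lemma 3.1 applies to every other piece, with $\varepsilon\le C\eta L$. When $L>\varrho(x)$, the current potential still equals $V$ on $B(x,L/2)$, so the visiting probability is at most $e^{-\sqrt{L/2}}$. The triangle inequality gives the result. □

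The next lemma adds up one-step estimates.

LEMMA 3.2. *Let $P,P'$ be the laws of two Markov chains with the same starting point, over finitely many steps. Let $\varepsilon_j$ be the $\mathsf d$-distance between their $j$th kernels at the current position. There are universal $c_0,C>0$ such that, for all $a>0$:*

(a) $P\{\sum\varepsilon_j^2\le a,\ \sum\varepsilon_j^4\le c_0,\ dP'/dP\le e^{-Ca}/16\}\le1/8$;

(b) $\|P-P'\|_{\rm TV}\le P\{\sum\varepsilon_j^2>a\}+C\sqrt a$.

PROOF. Let $t_j$ be the likelihood ratio of step $j$, and call the step bad if $t_j\notin[1/2,2]$. Under either kernel, a bad step has probability $O(\varepsilon_j^4)$. Since $1/t=2-t+(t-1)^2/t$, the conditional $P$-mean of $t_j^{-1}\mathbf 1_{\text{not bad}}$ is at most $1+C\varepsilon_j^2$. Thus $\prod t_j^{-1}e^{-C\varepsilon_j^2}\mathbf 1_{\text{not bad}}$ is a supermartingale. By stopping, the probability that a bad step occurs and $\sum\varepsilon_j^4\le c_0$ is at most $Cc_0$. Taking $c_0$ small and using Markov's inequality proves (a).

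For (b), stop both chains just before the step that would make $\sum\varepsilon_j^2$ exceed $a$. The conditional mean of $\sqrt{t_j}$ is at least $1-C\varepsilon_j^2$. So the stopped laws have Hellinger affinity at least $1-Ca$, and total variation distance at most $C\sqrt a$. □

**4. The potential along the path.** By Proposition 3.1, every $H(n)$ is finite. Set

$$\Delta_n=\sup_{H(n)\le t\le H(n+1)}|X_t-Y_n|,\qquad Z_n=Y_{n+1}^\perp-Y_n^\perp.$$

Let $\mathcal G_n$ be generated by the noise with dates smaller than $n$ and the path up to $H(n)$. For $n<0$, we put $Y_n=ne_1$ and $\Delta_n=1$, and $\mathcal G_n$ is generated by the noise alone.

The noise with dates at least $n$ is a white noise independent of $\mathcal G_n$. It remains so after any $\mathcal G_n$-measurable transverse translation. We use this fact repeatedly.

For $n\ge0$, let $s_n$ be the least scale that is at least $\max(\varrho(Y_n),\Delta_n)$, and put

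$$\sigma_n=\max\{s_j:0\le j\le n,\ n-j\le6s_j\}.$$

Then $\sigma_n\ge s_n$. If $\sigma_n\le S$, then $\Delta_j\le S$ for $n-12S\le j\le n$.

PROPOSITION 4.1. *For every $q$, every $n\ge0$ and every scale $S$,*

$$\mathbf P\{\sigma_n=S\mid\mathcal G_{n-9S}\}\le C_qS^{-q}\quad a.s.$$

PROOF. We may assume that $S$ is large. If $\sigma_n=S$, there is $j\in[n-6S,n]$ with $s_j=S$ and $|Y_j-Y_{j-3S}|\le3S^2$. Since $s_j=S$, either $\mathcal E_{S/2}(Y_j)$ fails or $\varrho(Y_j)\le S/2<\Delta_j$.

In the first case, $\mathcal E_{S/2}$ fails at some point of level $j$ within distance $3S^2$ of $Y_{j-3S}$. The events $\mathcal E_{S/2}$ at level $j$ involve only dates at least $j-3S$, so Lemma 2.1 applies given $\mathcal G_{j-3S}$. The second case has conditional probability at most $e^{-\sqrt{S/2}}$, by Proposition 3.1. Sum over $j$. □

In particular, all moments of $\sigma_n$ are bounded uniformly in $n$.

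Let $\langle\cdot\rangle$ denote the average over a given window of $N$ consecutive nonnegative levels. Suppose that $0\le t,t'\le N^{1/3}$, that $U_n$ is $\mathcal G_{n+t}$-measurable, and that $\|U_n\|_q\le C_q\log^2N$ for all $q$. Then, w.o.p. in $N$,

$$\big|\langle U_n-\mathbf E[U_n\mid\mathcal G_{n-t'}]\rangle\big|\le N^{-1/4}.\tag{4.1}$$

Indeed, the sum splits into $t+t'+1$ martingales. Burkholder's inequality bounds the $L^q$ norm of the average by $C_qN^{-1/3}\log^2N$.

COROLLARY 4.1. *For every $p$, w.o.p. in $N$,*

$$\langle\Delta_n^p+\varrho(Y_n)^p\rangle\le C_p.\tag{4.2}$$

*Moreover, for each $n$, w.o.p. in $R$,*

$$|\nabla^2W_{[a,a')}(x)|\le(x_1-a')^{-3/2}\log(R+|n-a|)\tag{4.3}$$

*for all integers $a<a'\le n+R$ and all $x\in B(Y_n,(R+|n-a|)^2)$ with $x_1\ge a'+1$.*

PROOF. W.o.p., the values of $\varrho(Y_n)$ in the window are unchanged if only scales up to $N^{1/4}$ are used in their definition. The modified variables are at most $\sigma_n$, and (4.1) applies to them and to $\Delta_n$. Take $t'=\lfloor N^{1/3}\rfloor$. In $\mathbf E[\sigma_n^p\mid\mathcal G_{n-t'}]$, the scales $S\le t'/9$ contribute at most $C_p$ by Proposition 4.1, and the others contribute at most $1/N$ w.o.p. This proves (4.2).

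For (4.3), the field $W_{[a,a')}$ translated by $Y_a^\perp$ has its original law. Also $|Y_n-Y_a|\le(R+|n-a|)^2$, w.o.p. in $R+|n-a|$. Apply the Gaussian tail bound following (2.1) and a union bound. □

**5. A coupling.** Define the slopes and second differences

$$A_k(n)=2^{-k}(Y^\perp_{n+2^k}-Y_n^\perp),\qquad b_k(n)=2^{-k}|Y_n-2Y_{n-2^k}+Y_{n-2^{k+1}}|.$$

The parallelogram identity reads

$$b_k(n+2^{k+1})^2=2|A_k(n)|^2+2|A_k(n+2^k)|^2-4|A_{k+1}(n)|^2.\tag{5.1}$$

Given $i$, put $\ell=2^i$, and let $\ell'=2^{i'}$ be the least scale that is at least $i^3\ell$. Given a level $n_0\ge0$, put $J=[n_0+3\ell',n_0+4\ell')$ and $J^+=[n_0+\ell',n_0+4\ell')$. Summing (5.1), with $A_{k_0}$ replaced by zero outside $J^+$, gives

$$\sum_{n\in J}\sum_{k_0\le k\le i'}b_k(n)^2\le4\sum_{n\in J^+}|A_{k_0}(n)|^2.\tag{5.2}$$

Let $\gamma>0$ be a constant to be fixed below, and write Av for an arithmetic mean. The past at level $n_0$ is *$i$-admissible* if

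$$\operatorname{Av}_{n\in J^+}\mathbf E\big[\sigma_n^2\mathbf 1_{\{9\sigma_n>\ell'\}}\mid\mathcal G_{n_0}\big]\le1,\tag{5.3}$$

$$\operatorname{Av}_{n\in J}\mathbf E\Big[\sum_{k\le i'}b_k(n)^2\log(k+2)\Bigm|\mathcal G_{n_0}\Big]\le\gamma\log i.\tag{5.4}$$

Consider two copies of $(\xi,X)$, each constructed up to some level. Renumber the levels so that both are at $n_0$, and use primes for the second copy. To *share a range of dates from points $Q,Q'$* means that, for those dates, the first noise seen from $Q$ equals the second noise seen from $Q'$.

An *attempt* extends the copies as follows. Choose $n$ uniformly in $J$, independently of everything else.

1. Share $[n_0,n-\ell')$ from $Y_{n_0},Y'_{n_0}$.
2. For $k=i',\dots,0$, share $[n-2^k,n-\lfloor2^{k-1}\rfloor)$ from the extrapolated position $Q_k=2Y_{n-2^k}-Y_{n-2^{k+1}}$ and its analogue $Q_k'$.
3. Share $[n,n+\ell)$ from $Y_n,Y_n'$.

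Up to level $n$, the two paths advance independently given the noise already constructed. We then couple $Y_{n+\ell}-Y_n$ and $Y'_{n+\ell}-Y'_n$ maximally, given the histories and the noises with dates below $n+\ell$, and fill in the paths from their conditional laws. The attempt *succeeds* if these two displacements are equal.

Every translation is determined before the noise it acts on is drawn. So each copy has its correct conditional law given both pasts.

PROPOSITION 5.1. *There are $\gamma>0$ and $i_0$ such that, for $i\ge i_0$, an attempt from two $i$-admissible pasts succeeds with probability at least $i^{-1/4}$.*

PROOF. For the purpose of this estimate, extend step 3 to all dates at least $n$. The common recentered noise, completed by an independent noise for dates below $-\ell'$, is a white noise independent of the pasts. Let $\widetilde V$ be its potential and $\widetilde\varrho$ its regularity radius. We compare both copies with the chain of hitting points $(\widetilde Y_j)_{j\ge L}$ in $\widetilde V$, started at $Le_1$, where $L$ is a large integer.

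Call this chain *tame* if, for all $j\ge L$,

$$|\widetilde Y_j|\le Kj,\qquad\sum_{L\le j'\le j}\widetilde\varrho(\widetilde Y_{j'})^{8d+4}\le Kj.$$

By (4.2), the annealed probability of tameness tends to $1$ as $K\to\infty$, uniformly in $L$.

Let $U_k$ be the part of $\widetilde V$ generated by the $k$th range in step 2 and by radii $r\le\ell'/2$. Let $\mathcal H$ be the event that the following hold.

- In both copies, $\varrho(Y_n)\le K$, $\sum_{k\le i'}b_k(n)^2\le K^2$ and $\sum_{k\le i'}b_k(n)^2\log(k+2)\le20\gamma\log i$.
- We have $\widetilde\varrho(0)\le K$, and the chain in $\widetilde V$ is tame with quenched probability at least $1/2$.
- For all $s\ge1$ and $k\le i'$, on the set $\{x_1\ge2^{s-1},|x|\le5K2^{s\vee k}\}$,
$$|\nabla^2U_k|\le K'2^{k/2}4^{-(s\vee k)}\sqrt{\log(s+k+2)}.$$

Proposition 4.1 and (5.3) give $\operatorname{Av}_{J^+}\mathbf E[\sigma_n^2\mid\mathcal G_{n_0}]\le C$. Together with (5.2) for $k_0=0$, (5.4) and Markov's inequality, this controls the first condition. The third is controlled by (2.1) and a union bound. We can therefore choose $K$ and then $K'$, independently of $\gamma,i,L$, so that $\mathcal H$ has probability at least $1/2$ given the pasts. Constants below may depend on $K,K'$.

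Work on $\mathcal H$, and put $g=V(Y_n+\cdot)-\widetilde V$. On $\{x_1>0\}$, up to a constant,

$$g(x)=\sum_{k\le i'}\big[U_k(x+Y_n-Q_k)-U_k(x)\big]+W^{>\ell'/2}(Y_n+x)-\widetilde W^{>\ell'/2}(x).$$

The vector $Y_n-Q_k$ is transverse and has length $2^kb_k(n)$. Along a tame chain, for $2^s\le j<2^{s+1}$ and $j<\ell$, the Hessian bound and (2.2) give

$$\sup_{B(\widetilde Y_j,j/2)}|\nabla g|\le C2^{-s/2}\sum_{k\le i'}2^{-|s-k|/2}b_k(n)\sqrt{\log(s+k+2)}+C\ell^{-1/2}.$$

For large $L$, tameness implies $\widetilde\varrho(\widetilde Y_j)\le j/8$. Apply Proposition 3.2 with a scale $S\in(j/8,j/4]$ and sum over the dyadic ranges of $j$. The distances between the kernels satisfy

$$\sum_j\varepsilon_j^2\le C+C\sum_{k\le i'}b_k(n)^2\log(k+2)\le C(1+\gamma\log i),\qquad\sum_j\varepsilon_j^4\le CL^{-1/2}.$$

Fix $L$ so that the last bound is at most $c_0$. The same estimates hold for the second copy. By Lemma 3.2(a), the recentered chains started at $Y_n+Le_1$ and $Y_n'+Le_1$ both have density at least $ci^{-C\gamma}$ with respect to the chain in $\widetilde V$, on a common set of probability at least $1/4$.

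Finally, hitting probabilities at level $n+\ell$ are harmonic in the starting point. Since $\varrho(Y_n)\le K$, Harnack's inequality moves the starting point from $Y_n+Le_1$ to $Y_n$ at the cost of a constant factor, and likewise in the second copy. The success probability is thus at least $ci^{-C\gamma}$. Choose $\gamma$ with $C\gamma\le1/5$. □

COROLLARY 5.1. *If $i\ge i_0$ and the past at $n_0$ is $i$-admissible, then for every $\mathcal G_{n_0}$-measurable vector $f$,*

$$\operatorname{Av}_{n\in J}\mathbf E\big[|A_i(n)-f|^2\mid\mathcal G_{n_0}\big]\ge i^{-1/4}|f|^2.$$

PROOF. Take as second past the image of the first under $x^\perp\mapsto-x^\perp$. Then $|A_i(n)-f|^2$ and $|A_i'(n)+f|^2$ have the same conditional mean. On success, their sum is at least $2|f|^2$. □

**6. The path is almost straight.** Put $\omega(N)=\exp(-(\log N)^{1/5})$.

PROPOSITION 6.1. (a) *The past at any given level is $i$-admissible, w.o.p. in $2^i$.*

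(b) *For each $n\in\mathbb Z$, w.o.p. in $N$, we have $\max_{0\le j\le N}|Y^\perp_{n+j}-Y^\perp_n|\le N\omega(N)$.*

PROOF. *Step 1: a recursion.* Fix a window of length $N$ and put $v_k=\langle|A_k|^2\rangle$. W.o.p., $\langle|Z|^4\rangle\le C$, and $|Z_j|\le N^{1/20}$ within distance $N$ of the window. Shifting the window by $O(N^{1/3})$ therefore changes the averages below by $O(N^{-1/4})$. In particular, (5.1) gives, for $2^k\le N^{1/3}$,

$$\langle b_k^2\rangle=4(v_k-v_{k+1})+O(N^{-1/4}).\tag{6.1}$$

Let $i_0\le i\le\frac14\log_2N$, and put $i^+=i+\lceil i^{1/4}\rceil$. Let $q_i$ be the proportion of levels in the window whose past is not $i$-admissible. Define

$$f(n_0)=A_i(n_0-\ell),\qquad F(n_0)=\tfrac12\big(f(n_0)+\operatorname{Av}_{n\in J}A_i(n)\big).$$

By convexity and the parallelogram identity,

$$|F|^2\le\tfrac12|f|^2+\tfrac12\operatorname{Av}_J|A_i(n)|^2-\tfrac14\operatorname{Av}_J|A_i(n)-f|^2.$$

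Average over $n_0$, and apply (4.1) and Corollary 5.1 to the last term. The nonadmissible levels contribute at most $C\sqrt{q_i}$ to $\langle|f|^2\rangle$. Hence, w.o.p.,

$$\langle|F|^2\rangle\le v_i-\tfrac14i^{-1/4}(v_i-C\sqrt{q_i})+O(N^{-1/4}).$$

Now $F$ is the convolution of $Z$ with a probability kernel supported within $5\ell'$ of the origin. Its moving average over $2^{i^+}$ levels differs from $A_{i^+}$ by the convolution of $Z$ with a kernel of $\ell^1$ norm $O(\ell'2^{-i^+})$. Consequently,

$$v_{i^+}\le v_i-\tfrac14i^{-1/4}(v_i-C\sqrt{q_i})+C2^{-i^{1/4}/2}.\tag{6.2}$$

To bound $q_i$, average the left sides of (5.3) and (5.4) over $n_0$. For the first, argue as in the proof of (4.2). For the second, use (4.1) and (6.1). Markov's inequality gives, w.o.p.,

$$q_i\le C2^{-i}+\frac4{\gamma\log i}\sum_{k\le i'}(v_k-v_{k+1})\log(k+2)+O(N^{-1/5}).\tag{6.3}$$

*Step 2: the slopes become small.* We claim that for every $\varepsilon>0$ there is $k_0$ such that, for all large $N$, the preceding bounds force $v_{k_0}\le\varepsilon$.

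Otherwise, a diagonal extraction yields a bounded nonincreasing sequence $(v_k)$, with limit at least $\varepsilon$, that satisfies (6.2) and (6.3) without the error in $N$. Since $\sum_k(v_k-v_{k+1})<\infty$, dominated convergence in (6.3) gives $q_i\to0$. Thus $v_i-v_{i^+}\ge c\varepsilon i^{-1/4}$ for large $i$. The $j$th iterate of $i\mapsto i^+$ is of order $j^{4/3}$, so these decrements have an infinite sum. This contradiction proves the claim.

Apply the claim to the window $J^+$. By (5.2) and (4.2), w.o.p. in $2^i$,

$$\operatorname{Av}_{n\in J}\sum_{k\le i'}b_k(n)^2\log(k+2)\le C\log(k_0+2)+12\varepsilon\log(i'+2).$$

For $\varepsilon=\gamma/50$ and large $i$, this is at most $\frac\gamma2\log i$. The moment bounds allow us to take conditional expectations, so (5.4) holds w.o.p. So does (5.3), by Proposition 4.1. This proves (a).

*Step 3: a rate.* By (a), w.o.p. in $N$, we have $q_i=0$ for all $i$ between $\frac18\log_2N$ and $\frac14\log_2N$. Iterate (6.2) across this range, which takes about $(\log N)^{3/4}$ steps. We obtain $v_k\le C\exp(-c(\log N)^{1/4})$ for some $k$ with $2^k\le N^{1/3}$. Since $|\langle Z\rangle|\le\sqrt{v_k}+O(N^{-1/4})$, the displacement over the window is at most $CN\exp(-c(\log N)^{1/4})$.

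An increment over at most $N$ nonnegative levels is the difference of two increments with lengths in $[N,2N]$. Negative levels contribute nothing. This proves (b). □

By the Borel–Cantelli lemma, $Y_n^\perp=o(n)$ and $\Delta_n=o(n^\varepsilon)$ almost surely, for every $\varepsilon>0$. This proves the first assertion of Theorem 1.1.

**7. The response to the large-scale force.** For every $a\in\mathbb Z$, translate the noise with dates in $[a,a+1)$ by $-Y_a^\perp$. The result is again a white noise. Let $\overline W$ be its field, and define

$$G_j=\nabla^\perp\overline W^{>1}(je_1).$$

This sequence is stationary and Gaussian, and $G_j$ is $\mathcal G_j$-measurable. For $|x|>2$, the variance of $W^{>1}(x)-W^{>1}(0)$ is $|x|$ minus a constant. Differentiating twice gives $\operatorname{Cov}(G_0,G_j)=\mathrm{Id}/(2j)$ for $j\ge3$.

In this section $R$ is a large scale, and "w.o.p." refers to $R$. Let $m$ be the least scale that is at least $R\exp(-(\log R)^{1/6})$, and put $\delta=m/R$. Then $\delta$ decays faster than any power of $1/\log R$, while $\omega(R^{1/5})$ decays faster than any power of $\delta$. Fix $p\ge2$ and set

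$$f_p(m)=\sqrt m+\sup_{n\ge0}\|Y_{n+m}^\perp-Y_n^\perp\|_p.$$

PROPOSITION 7.1. *For all $n\ge R$,*

$$\Big\|\mathbf E\Big[\sum_{n\le j<n+m}(Z_j+G_j/\lambda)\Bigm|\mathcal G_{n-R}\Big]\Big\|_p\le C_p\delta^{2/3}f_p(m).$$

The proof uses two lemmas. The first replaces the path after level $n$ by a copy $(\xi',X')$ started afresh at the origin.

The noise of this copy with negative dates is defined as follows. For $k\ge0$, take the noise $\xi$ with dates in $[n-2^k,n-\lfloor2^{k-1}\rfloor)$, seen from $Y_{n-2^k}+2^ke_1$. These pieces form a white noise. Its part with dates below $-R$ is $\mathcal G_{n-R}$-measurable, and the rest is independent of $\mathcal G_{n-R}$.

LEMMA 7.1. *The two copies can be continued, each with its correct conditional law given $\mathcal G_n$, so that the following holds outside an event whose conditional probability given $\mathcal G_{n-R}$ is w.o.p. at most $\delta^2$. For $R^{1/4}\le j\le m$, the vector $Y_{n+j}-Y_j'$ does not depend on $j$, and $V(Y_{n+j}+\cdot)-V'(Y'_j+\cdot)$ has gradient at most $\delta$ on $B(0,R^{1/6})$.*

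PROOF. Count levels and dates from $n$ in the first copy. Let $\ell=2^i$ be the least scale that is at least $R^{1/5}$. Start attempts at levels $0,5\ell',10\ell',\dots$. After a failure, keep the last translation until the next attempt starts.

If a past is not admissible, or if $\lceil\log^3R\rceil$ attempts fail, give up and continue independently. By Propositions 5.1 and 6.1(a), w.o.p. this does not happen.

Let $t$ be the uniformly chosen level of the first successful attempt. Then $t+\ell\le R^{1/4}$. Share all later dates from $Y_{n+t},Y'_t$. Given the two environments, couple maximally the recentered chains of hitting points from level $t+\ell$ to level $m$.

Put $g=V'(Y'_t+\cdot)-V(Y_{n+t}+\cdot)$. Only dates below $t$ contribute to $g$. They fall into the negative dyadic ranges and $O(\log^4R)$ ranges from the attempts.

On each such range $[a,a')$, the translation used differs from the final one by a transverse vector $h$. This vector is a bounded linear combination of transverse increments of the two paths, over intervals of length $O(t-a'+\ell')$. By Proposition 6.1(b), w.o.p. and for all ranges at once,

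$$|h|\le C\omega(\ell)(t-a'+\ell').$$

The contribution of the range to $\nabla g$ is at most $|h|$ times the Hessian bound (4.3). Summing over the ranges gives, for $t+\ell\le j\le m$,

$$\sup_{B(Y_{n+j}-Y_{n+t},\,\ell/2)}|\nabla g|\le(\log R)^C\,\omega(\ell)\,(j-t)^{-1/2}.$$

This proves the gradient bound. Proposition 3.2 with $S=\ell/4$, and (4.2) on windows of length $\ell$, now give $\sum_j\varepsilon_j^2\le(\log R)^C\omega(\ell)^2\le\delta^6$ w.o.p. Lemma 3.2(b) concludes the proof. □

The second lemma is where isotropy determines the constant.

LEMMA 7.2. *We have*

$$\Big\|\mathbf E[Y_m^\perp\mid\mathcal G_{-R}]+\frac m\lambda\nabla^\perp W_{(-\infty,-R)}(0)\Big\|_p\le C_p\delta^{2/3}f_p(m).$$

PROOF. Let $\mathcal A$ be generated by $\mathcal G_{-R}$ and all the noise with $r>R/4$. Put $\Gamma=\nabla W^{>R/4}(0)$. W.o.p., $|\Gamma|\le R^{-1/2}\log R$, and $|\nabla^2W^{>R/4}|\le R^{-3/2}\log R$ on $B(0,R)$. We work on this $\mathcal A$-measurable event, whose complement contributes $O(1)$ to the norm.

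Let $W^*$ be obtained from $W^{\le R/4}$ by resampling the dates below $-R$. It is independent of $\mathcal A$, and it equals $W^{\le R/4}$ on $\{x_1\ge-R/2\}$. Set

$$V^*(x)=W^*(x)-(\lambda e_1-\Gamma)\cdot x,\qquad e=\frac{\lambda e_1-\Gamma}{|\lambda e_1-\Gamma|}.$$

Let $Q$ be the first point of $\{x\cdot e=m\}$ hit by the diffusion $X^*$ in $V^*$ started at $0$. If there is none, put $Q=me$. Given $\mathcal A$, the law of $V^*$ is invariant under $x\mapsto2(x\cdot e)e-x$. Hence $Q-me$ is conditionally symmetric.

On $B(0,4m)$ we have $|\nabla(V^*-V)|\le4mR^{-3/2}\log R$. W.o.p., $\max_{j\le2m}|Y_j^\perp|\le2m\omega(2m)$. Apply Proposition 3.2, (4.2) and Lemma 3.2(b). The two diffusions can be coupled to hit the levels $1,\dots,2m$ at the same points, except with conditional probability $O(\delta^{3/2}\log R)$ given $\mathcal A$, w.o.p. By Proposition 3.1, we may also require $X^*$ to stay within $m^{1/4}$ of its last hitting point up to level $2m$.

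Put $k=\lceil\delta\sqrt m\rceil$. On the event just described, for $j\le2m$,

$$Y_j\cdot e=j+O\big(m|\Gamma|^2+m\omega(2m)|\Gamma|\big)=j+o(k).$$

So $X^*$ hits $\{x\cdot e=m\}$ between its hitting times of levels $m-k$ and $m+k$. Using (4.2) once more, we get $|Q-Y_m|\le Ck$.

Put $D=Y_m-me$. By the symmetry of $Q-me$, two variables with the conditional law of $D$ can be coupled so that their sum is $O(k)$, except with conditional probability $O(\delta^{3/2}\log R)$. The Cauchy–Schwarz inequality gives, w.o.p.,

$$|\mathbf E[D\mid\mathcal A]|\le Ck+C\delta^{2/3}\,\mathbf E[|D|^2\mid\mathcal A]^{1/2}.$$

Now $|D|\le|Y_m^\perp|+Cm|\Gamma|$ and $me^\perp=-m\Gamma^\perp/\lambda+O(m|\Gamma|^2)$, while $\|\Gamma\|_q\le C_qR^{-1/2}$ for all $q$. Therefore

$$\big\|\mathbf E[Y_m^\perp\mid\mathcal A]+m\Gamma^\perp/\lambda\big\|_p\le C_p\delta^{2/3}f_p(m).$$

Finally, condition on $\mathcal G_{-R}$ and note that $\mathbf E[\Gamma\mid\mathcal G_{-R}]=\nabla W_{(-\infty,-R)}(0)$. □

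PROOF OF PROPOSITION 7.1. By Lemma 7.1 and the conditional Cauchy–Schwarz inequality,

$$\big\|\mathbf E[Y^\perp_{n+m}-Y_n^\perp-Y_m'^\perp\mid\mathcal G_{n-R}]\big\|_p\le C_pR^{1/4}+C_p\delta f_p(m)\le C_p\delta f_p(m).$$

The conditional law of the second copy given $\mathcal G_{n-R}$ is its conditional law given its own noise with dates below $-R$. Lemma 7.2 thus replaces $\mathbf E[Y_m'^\perp\mid\mathcal G_{n-R}]$ by $-m\Gamma'/\lambda$, where $\Gamma'=\nabla^\perp W'_{(-\infty,-R)}(0)$.

It remains to compare $\Gamma'$ with $G_j$, for $n\le j<n+m$. For $a<n-R$, let $\hat a=n-2^k$ be the left end of the dyadic range containing $a$. Then

$$\mathbf E[G_j\mid\mathcal G_{n-R}]-\Gamma'=\sum_{a<n-R}\big[\nabla^\perp W_{[a,a+1)}(j,Y_a^\perp)-\nabla^\perp W_{[a,a+1)}(n,Y_{\hat a}^\perp)\big].$$

Both evaluation points in the term of index $a$ are $\mathcal G_a$-measurable. The terms are therefore conditionally Gaussian martingale differences. By (2.1) and Proposition 6.1(b), their $L^p$ norms are at most

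$$C_p(n-a)^{-2}\big(m+(n-a)\omega(R)\big).$$

Burkholder's inequality bounds the norm of the sum by $C_p\delta R^{-1/2}$. Summing over $j$ gives an error at most $C_p\delta\sqrt m$. □

**8. End of the proof of the main theorem.** Put $\zeta_j=Z_j+G_j/\lambda$. These variables are $\mathcal G_{j+1}$-measurable and bounded in $L^p$. Define

$$d_k=\sup_{n\ge0}\Big\|\mathbf E\Big[\sum_{n\le j<n+2^k}\zeta_j\Bigm|\mathcal G_n\Big]\Big\|_p,\qquad D_k=1+\sum_{s\le k}2^{-s/2}d_s.$$

We use a nonstationary form of the inequality of Peligrad, Utev and Wu [17]:

$$\Big\|\max_{N\le2^k}\Big|\sum_{n\le j<n+N}\zeta_j\Big|\Big\|_p\le C_p2^{k/2}D_k.\tag{8.1}$$

To prove it, let $M_{s,j}$ be the conditional mean of the sum over the $j$th block of length $2^s$, given the $\sigma$-field at the start of that block. Every partial sum decomposes into three kinds of terms:

- a partial sum of the martingale differences $\zeta_{n+j}-M_{0,j}$;
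- for each $s<k$, a partial sum of the martingale differences $M_{s,2j}+M_{s,2j+1}-M_{s+1,j}$;
- for each $s\le k$, at most one leftover term $M_{s,j}$.

The inequalities of Doob and Burkholder bound the first kind by $C_p2^{k/2}$ and the second by $C_p2^{(k-s)/2}d_s$. The maximum of the leftovers of order $s$ has norm at most $2^{(k-s)/p}d_s$. This proves (8.1).

The covariance of $(G_j)$ gives

$$\operatorname{Cov}\Big(\sum_{0\le j<N}G_j\Big)=N\log N\cdot\mathrm{Id}+O(N).\tag{8.2}$$

Take $R=2^k$. By (8.1) and (8.2), $f_p(m)\le C_p\sqrt{mk}\,D_k$. Split $[n+R,n+2R)$ into $1/\delta$ blocks of length $m$, apply Proposition 7.1 to each, and condition on $\mathcal G_n$. We obtain

$$d_{k+1}\le d_k+C_p\delta^{-1/3}\sqrt{mk}\,D_k=d_k+C_p2^{k/2}\delta^{1/6}\sqrt k\,D_k.$$

Since $\delta^{1/6}\sqrt k=O(k^{-2})$, the numbers $x_k=2^{-k/2}d_k$ satisfy $x_{k+1}\le x_k/\sqrt2+C_pk^{-2}D_k$. As $D_k$ is nondecreasing, it follows that $x_{k+1}\le C_pk^{-2}D_k$. Thus

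$$D_{k+1}\le(1+C_pk^{-2})D_k,$$

and $(D_k)$ is bounded. With (8.1) and (8.2), this proves Theorem 1.1(b).

By (8.2) and stationarity, the Gaussian processes $(N\log N)^{-1/2}\sum_{j<Ns}G_j$ have covariances converging to those of $\mathcal B$. After linear interpolation, their increments over $[s,s']\subset[0,s_0]$ have variance $O(s'-s)$. Kolmogorov's criterion gives tightness, and (a) follows from (b). □

**9. Positive speed.** Assume $\lambda>1/2$, and put $\tau_n=H(n+1)-H(n)$.

LEMMA 9.1. *For $1<q<2\lambda$, there is $\varepsilon>0$ such that, if $S=S(t)$ is the least scale that is at least $t^\varepsilon$,*

$$\mathbf P\{\tau_n>t,\ \sigma_n\le S\mid\mathcal G_{n-9S}\}\le Ct^{-q}\qquad(t\ge1).$$

PROOF. We may take $t$ large. Put $B=B(Y_n,2S)$ and $e^h=t/S^4$. On $\{\sigma_n\le S\}$, the time $\tau_n$ is at most the exit time from $B$. Suppose that

$$V(y+se_1)-V(y)\le h\qquad\text{for all }y\in B,\ 0\le s\le4S.\tag{9.1}$$

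The Cauchy–Schwarz inequality along lines parallel to $e_1$ gives $\int f^2e^{-V}\le CS^2e^h\int|\nabla f|^2e^{-V}$ for $f\in H_0^1(B)$. If $\varrho(Y_n)\le S$, then $V$ oscillates by $O(S)$ on $B$. The spectral bound and the parabolic $L^2$–$L^\infty$ estimate show that the quenched probability of staying in $B$ for time $t$ is at most $e^{CS-cS^2}$.

Now suppose that (9.1) fails and $\sigma_n\le S$. By (2.2), for any fixed $\varepsilon'>0$ and large $S$, there is $y\in S^{-1}\mathbb Z^d$ with $|y-Y_{n-9S}|\le10S^2$ and $y_1\ge n-3S$ such that

$$\sup_{0\le s\le4S}\big[W^{\le S}(y+se_1)-W^{\le S}(y)-(\lambda-\varepsilon')s\big]\ge h-2.$$

For fixed $y$, this event is independent of $\mathcal G_{n-9S}$. Its probability is at most $2e^{-2(\lambda-2\varepsilon')(h-2)}$. Indeed, the independent field $W^{>S}$ has gradient at most $\varepsilon'$ on the segment with probability at least $1/2$, and $W$ is a linear Brownian motion along the segment. There are $O(S^{3d})$ choices of $y$. Choose $\varepsilon'$ and then $\varepsilon$ small. □

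PROOF OF THEOREM 1.2. Fix $T\ge1$, and put $U_n=m^{-1}\sum_{n\le j<n+m}(\tau_j\wedge T)$, with $R,m,\delta$ as in Section 7. In conditional expectations of $U_n$, each term may be replaced by its quenched mean from $Y_j$. By Girsanov's formula and Proposition 3.1, a perturbation with gradient at most $\delta$ on $B(Y_j,R^{1/6})$ changes that mean by $O_T(\delta)$, w.o.p.

Lemma 7.1 therefore shows that, w.o.p., $\mathbf E[U_n\mid\mathcal G_{n-R}]$ is within $O_T(\delta)$ of the conditional mean of $U_0'$ given the noise of the second copy with dates below $-R$. Resampling that noise perturbs the potential on $B(0,4m)$ by a function with gradient $O(R^{-1/2}\log R)$, w.o.p. By Proposition 3.2, (4.2) and Lemma 3.2(b), this changes the law of the first $m$ hitting points by $O(\sqrt\delta\log R)$ in total variation. Hence, for $n\ge R$, w.o.p.,

$$\mathbf E[U_n\mid\mathcal G_{n-R}]=\mu_R+O_T(\delta^{1/3}),\qquad\text{where }\mu_R=\mathbf EU_0.$$

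By (4.1), for $R^4\le N\le R^5$, w.o.p.,

$$\frac1N\sum_{j<N}(\tau_j\wedge T)=\mu_R+O_T(\delta^{1/3}).$$

The ranges of $N$ for $R$ and $2R$ overlap, so $|\mu_{2R}-\mu_R|=O_T(\delta^{1/3})$. This is summable over the scales. The truncated averages thus converge almost surely to a constant. This constant is positive, because the variables $\varrho(Y_n)$ are tight and local ellipticity gives $\inf_n\mathbf E[\tau_n\wedge1]>0$.

To remove the truncation, fix $q,\varepsilon$ as in Lemma 9.1. Summing over scales $t$, we have

$$(\tau_n-T)_+\le\sum_{t\ge T/2}2t\,\mathbf 1_{\{\tau_n>t,\ \sigma_n\le S(t)\}}+C\sigma_n^{1/\varepsilon}\mathbf 1_{\{\sigma_n>(T/2)^\varepsilon\}}.$$

By Lemma 9.1 and Proposition 4.1, the conditional mean of $(\tau_n-T)_+$ given $\mathcal G_{n-\lfloor\sqrt N\rfloor}$ is at most $CT^{-c}$, plus a nonnegative term with expectation $O(N^{-c})$. The same results show that $(\tau_n)$ is bounded in $L^p$ for some $p\in(1,2)$.

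Split the centered sum into $O(\sqrt N)$ martingales, as for (4.1). Its $L^p$ norm is $O(N^{(1+1/p)/2})$. Markov's inequality and the Borel–Cantelli lemma along dyadic $N$ give

$$\limsup_{N\to\infty}\frac1N\sum_{n<N}(\tau_n-T)_+\le CT^{-c}\quad\text{a.s.}$$

Consequently $H(N)/N\to1/v$ almost surely, for a deterministic $v\in(0,\infty)$. For $H(n)\le t\le H(n+1)$ we have $|X_t-Y_n|\le\Delta_n=o(n^{1/4})$. Both assertions now follow from Theorem 1.1 by this asymptotically linear change of time. □
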